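\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}

\begin{document}
\title{On high complexity of Cremer Julia sets: an elementary proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Dudko and Yampolsky that the computational complexity of a generic Cremer Julia set exceeds any prescribed bound.
\end{abstract}

\section{Introduction.}

A picture of a quadratic Julia set is usually made by a very short program. It takes a polynomial, say
$$f_\theta(z)=e^{2\pi i\theta}z+z^2,\qquad \theta\in\mathbb R,$$
iterates the center of each pixel, and records whether the orbit runs off to infinity. The points with bounded orbits form the \emph{filled Julia set} $K_\theta$, and the \emph{Julia set} is $J_\theta=\partial K_\theta$. The program must stop after finitely many steps, having seen only finitely many digits of $\theta$, so its picture may well be wrong.

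Sometimes no program succeeds: Braverman and Yampolsky \cite{BY06} found non-computable Siegel Julia sets. With Binder they showed that computable Siegel Julia sets can have arbitrarily high complexity \cite{BBY06}, and that Cremer quadratic Julia sets are always computable \cite{BBY07}. This left open whether the latter can be provably hard to draw. Dudko and Yampolsky \cite{DY} settled the question:

\medskip\noindent
{\sl However fast $t(n)$ grows, a generic Cremer quadratic Julia set cannot be drawn with precision $2^{-n}$ in time $t(n)$.}

\medskip\noindent
Their proof shows that Cremer Julia sets have many different limits as $\theta$ tends to a rational number. It rests on Fatou coordinates and Lavaurs' convergence theorem \cite{Lav}, on Douady's theorems about limits of Julia sets and continuity at Cremer parameters \cite{Dou}, and on Yoccoz's theorem on small cycles \cite{Yoc}.

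The proof given here uses none of these. Apart from basic complex analysis and Baire's theorem, it needs three textbook facts, listed in \S~\ref{sec:cremer}. There are three simplifications.
\begin{itemize}
\item A rough estimate for one recurrence, followed by Montel's theorem, replaces the theory of parabolic implosion.
\item We work only at rationals with odd denominator. There no smooth curve through the parabolic point can stay in the Julia set, and this replaces the comparison of Hausdorff limits.
\item The machine is defeated by one of two conditions, ``a given disk escapes'' and ``a given disk contains a preimage of $0$''. Both are open in $\theta$, so no continuity theorem and no nested construction is required.
\end{itemize}

The plan of exploiting a rational parameter is that of \cite{DY}, as is the idea of varying the perturbation near a preimage of the parabolic point. Fooling a machine with two nearby parameters goes back to \cite{BY06,BBY06}. Proposition~\ref{PropLimit} below is a weak local form of Lavaurs' theorem, and its statement is not new. The method of comparing perturbed orbits with those of a M\"obius map is also well established; see \cite{McM,BSU,Viv,AB}. What we gain is that much less accuracy is needed than in a proof of Lavaurs' theorem.

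We collect the background in \S~\ref{sec:cremer} and \S~\ref{sec:comput}, and state the theorem in \S~\ref{sec:result}. All of the dynamics is in \S~\ref{sec:limits}. The theorem is deduced in \S~\ref{sec:proof}.

\subsection{Cremer quadratic Julia sets}\label{sec:cremer}

An irrational $\theta$ is a \emph{Cremer parameter} if $f_\theta$ is not conformally conjugate to a rotation near $0$. We use the following facts from Milnor's book \cite[\S\S~4, 10, 11]{Mil}.
\begin{itemize}
\item[(F1)] The set $J_\theta$ is completely invariant and has no isolated points. The iterated preimages of any of its points are dense in it.
\item[(F2)] If $\theta=p/q$ in lowest terms, then $0\in J_\theta$, the critical point lies in the interior of $K_\theta$, and $f_\theta^q(z)=z+az^{q+1}+\dots$ with $a\ne0$.
\item[(F3)] If $\theta$ is a Cremer parameter, then $0\in J_\theta$. The Cremer parameters contain a dense $G_\delta$ subset $\mathcal C$ of $(0,1)$ (Cremer's theorem).
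\end{itemize}
An orbit escapes exactly when it leaves $\{|z|\le2\}$, so the set $\{(\theta,z):z\notin K_\theta\}$ is open.

\subsection{Preliminaries on computability}\label{sec:comput}

We use the model of \cite{DY}; see \cite{BY09} for a full account. An \emph{oracle} for $\theta$ is a sequence of rationals $\phi(m)$ with $|\phi(m)-\theta|<2^{-m}$. An oracle Turing machine $M$ may read $\phi(m)$ at the cost of $m$ time units. It has to work with every oracle for $\theta$, so it is enough to defeat it with one. We always supply the binary oracle $\phi(m)=2^{-m}\lfloor 2^m\theta\rfloor$.

A set $P$ is a \emph{$2^{-n}$-approximation} of $J_\theta$ if the Hausdorff distance satisfies $d_H(P,J_\theta)\le2^{-n}$. Given $n$ and a pixel $x\in2^{-n-2}\mathbb Z^2$, a machine computing $J_\theta$ must answer $1$ if $d(x,J_\theta)\le2^{-n-2}$, and $0$ if $d(x,J_\theta)\ge2^{-n-1}$.

Fix $t:\mathbb N\to\mathbb N$. Let $P_M(n,\theta)$ be the union of the closed disks of radius $2^{-n-2}$ about the pixels for which $M$ answers $1$ within time $t(n)$. If $M$ answers correctly within this time for all pixels, then $P_M(n,\theta)$ is a $2^{-n}$-approximation of $J_\theta$. If machines are instead asked to print the whole picture, let $P_M(n,\theta)$ be the set printed by time $t(n)$. Under either convention, all we shall use is that
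\begin{equation}\label{EqDigits}
P_M(n,\theta)\text{ depends on $\theta$ only through its first $t(n)$ binary digits.}
\end{equation}

\subsection{The main result}\label{sec:result}

We identify the circle of parameters with $[0,1)$.

\begin{Th}[Dudko--Yampolsky]\label{ThMain}
For every function $t:\mathbb N\to\mathbb N$ there is a dense $G_\delta$ set $S_t$ of Cremer parameters such that $J_\theta$ has time complexity not lower than $t(n)$ for all $\theta\in S_t$. That is, for every $\theta\in S_t$ and every oracle machine $M$, there are infinitely many $n$ for which $P_M(n,\theta)$ is not a $2^{-n}$-approximation of $J_\theta$.
\end{Th}

\section{Limits of iterates}\label{sec:limits}

In this section $\theta_0=p/q$ is in lowest terms and $q\ge3$ is odd. We omit the index $\theta_0$, writing $f$, $K$, $J$, and so on. For complex $\theta$ near $\theta_0$, let $g_\theta$ be the branch of $f_\theta^{-1}$ fixing $0$, and let $\mu=e^{2\pi iq\theta}$. We begin with the usual normal form.

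\begin{Lm}\label{LmForm}
There are a disk $U$ about $0$ and functions $w_\theta=\gamma(\theta)u_\theta^{-q}$, holomorphic in $\theta$ near $\theta_0$, with $\gamma(\theta)\neq0$ and $u_\theta(z)=z+O(z^2)$ univalent on $U$, such that
\begin{equation}\label{EqForm}
w_\theta\circ g_\theta=\mu w_\theta+1+\frac{A}{w_\theta}+O\big(|w_\theta|^{-1-1/q}\big)\quad\text{on }U\setminus\{0\}.
\end{equation}
Here $A=A(\theta)$ is bounded and the error term is uniform in $\theta$.
\end{Lm}

\begin{proof}
Let $\kappa=g_\theta'(0)=e^{-2\pi i\theta}$. Passing from a local coordinate $u$ to $u+cu^k$ adds $c(\kappa^k-\kappa)$ to the $k$-th Taylor coefficient of $g_\theta$ and does not affect the earlier ones. If $q\nmid k-1$, then $\kappa^k\neq\kappa$ near $\theta_0$, so this coefficient can be removed. Doing so for all such $k\le 2q$ gives a coordinate $u=u_\theta$, holomorphic in $\theta$, with
$$u\circ g_\theta=\kappa u\,\big(1+bu^q+b'u^{2q}+O(u^{2q+1})\big).$$
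By (F2), $b\ne0$ near $\theta_0$. Raise both sides to the power $-q$ and multiply by $\gamma=-1/(\mu qb)$.
\end{proof}

Shrinking $U$, we have $|w_\theta(z)|\asymp|z|^{-q}$ on $U$. Thus an orbit cannot leave $U$ while $w_\theta$ stays large along it. We also record a form of the Leau--Fatou flower theorem:
\begin{equation}\label{EqFlower}
\arg w(z)\to0\quad\text{as $z\to0$ outside the interior of $K$.}
\end{equation}
Indeed, let $\Gamma$ be the closed convex cone $\{|\arg\xi|\le\delta\}$, where $0<\delta<\pi/2$. By \eqref{EqForm}, $w(z)-w(f(z))=1+o(1)\in\Gamma$ for small $z$. Hence for large $L$ the open set $\{z\in U\setminus\{0\}:w(z)+L\notin\Gamma\}$, on which $|w|\ge L\sin\delta$, is mapped into itself by $f$. It therefore lies in the interior of $K$, which gives \eqref{EqFlower}.

Now consider the parameters
$$\theta_N(s)=\frac pq+\frac1{q(N+s)},\qquad N\in\mathbb N,\ s\in\mathbb C.$$
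For these, the affine part $w\mapsto\mu w+1$ of \eqref{EqForm} moves $0$ around a large circle and brings it back in about $N$ steps. The next lemma says that true orbits do nearly the same.

\begin{Lm}\label{LmPass}
Let $R$ be a large integer, and let $N$ be large in terms of $R$. For $|s|<\sqrt R$ and $y\in U$ with $|w(y)-R|<\sqrt R$, the point $H_N(s,y)=g_{\theta_N(s)}^{N-2R}(y)$ is defined, lies in $U$, and satisfies
$$w(H_N(s,y))=w(y)-2R-s+O(\log R).$$
The implied constant does not depend on $R$, $N$, $s$ or $y$.
\end{Lm}

\begin{proof}
All implied constants below are uniform in this sense. Put $\theta=\theta_N(s)$ and $\nu=N+s$, so that $\mu=e^{2\pi i/\nu}$. For $R\le j\le N-R$ let
$$m_j=\min(j,N-j)\ge R,\qquad a_j=\frac{\mu^j-1}{\mu-1}.$$
Then $a_{j+1}=\mu a_j+1$ and $\frac12\le|\mu^j|\le2$. The function $\chi(\xi)=2\pi i\,e^{-2\pi i\xi}/(e^{2\pi i\xi}-1)$ has simple poles of residue $1$ at $0$ and $1$, so $\chi(\xi)=\frac1\xi-\frac1{1-\xi}+O(1)$ near $[0,1]$. Consequently
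\begin{equation}\label{EqModel}
\frac1{\mu^{j+1}a_j}=\frac{1-\mu^{-1}}{2\pi i}\,\chi\Big(\frac j\nu\Big)
=\frac1j-\frac1{\nu-j}+O\Big(\frac1N\Big)
=\frac1j-\frac1{N-j}+O\Big(\frac1N+m_j^{-3/2}\Big),
\end{equation}
where the last step uses $|s|<\sqrt{m_j}$. In particular, $1/a_j=O(1/m_j)$.

Number the orbit as $y_R=y$, $y_{j+1}=g_\theta(y_j)$, and write
$$w_\theta(y_j)=a_j+\mu^je_j.$$
As $N\to\infty$ with $R$ fixed, $a_R\to R$, $\mu^R\to1$ and $w_\theta\to w$. Hence $e_R=w(y)-R+o(1)$ and $|e_R|\le\sqrt R+1$.

We show by induction that $y_j\in U$ and $|e_j|\le2\sqrt{m_j}$. Suppose this holds for $R\le j<k$, where $k\le N-R$. For these $j$ we have $|w_\theta(y_j)|\ge|a_j|/2$, so $y_{j+1}\in U$ and $1/w_\theta(y_j)=1/a_j+O(m_j^{-3/2})$. Now \eqref{EqForm} and \eqref{EqModel} give
$$e_{j+1}-e_j=A\Big(\frac1j-\frac1{N-j}\Big)+O\Big(\frac1N+m_j^{-1-1/q}\Big).$$
Sum over $R\le j<k$. The error terms add up to $O(1)$. The main terms with indices $j$ and $N-j$ cancel, so only indices $j\le m_k$ survive, each contributing $O(1/j)$. Thus
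\begin{equation}\label{EqErr}
e_k=e_R+O(\log m_k).
\end{equation}
Since $m_k\ge R$ and $R$ is large, this gives $|e_k|\le2\sqrt{m_k}$ and completes the induction.

Finally take $k=N-R$, so that $m_k=R$. As $N\to\infty$, we have $\mu^k=e^{-2\pi i(R+s)/\nu}\to1$ and $a_k\to-R-s$. So \eqref{EqErr} yields $w_\theta(y_k)=w(y)-2R-s+O(\log R)$. In particular $y_k$ stays away from $0$ as $N\to\infty$, and we may replace $w_\theta$ by $w$.
\end{proof}

\begin{Prop}\label{PropLimit}
There are integers $N_k,n_k\to\infty$, a disk $B$ about $0$ and a disk $D$ about some point $z_0$ such that
$$f^{n_k}_{\theta_{N_k}(s)}(z)\longrightarrow T(s,z)\quad\text{uniformly on }B\times D,$$
where $T$ is holomorphic, $T(0,z_0)=0$, and neither $\partial_sT$ nor $\partial_zT$ vanishes.
\end{Prop}

\begin{proof}
By (F1) and (F2), $0$ has iterated preimages $\zeta_0\ne0$ under $f$ arbitrarily close to $0$, and they lie in $J$. By \eqref{EqFlower} we can choose one with $\operatorname{Re}w(\zeta_0)$ large. Along $\zeta_n=g^n(\zeta_0)$, formula \eqref{EqForm} shows first that $\operatorname{Re}w$ grows by at least $1/2$ at each step, and then that $w(\zeta_n)=n+O(\log n)$. Fix a large $R$ and put $\zeta=\zeta_R$.

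The maps $H_N$ of Lemma~\ref{LmPass} are holomorphic and take values in $U$. By Montel's theorem a subsequence $H_{N_k}$ converges locally uniformly to a map $H$, which obeys the same estimate. Use $w$ as the coordinate for $y$ near $\zeta$. Then the error $O(\log R)$ in that estimate is holomorphic on the bidisk of radius $\sqrt R/2$ about $(0,w(\zeta))$. By Cauchy's inequality, its partial derivatives at the center are $O(\log R/\sqrt R)$. The main term has partial derivatives $\pm1$, so $\partial_sH$ and $\partial_yH$ are nonzero at $(0,\zeta)$.

Let $z_0=H(0,\zeta)$. The map $(s,y)\mapsto(s,H(s,y))$ is invertible near $(0,\zeta)$; write its inverse as $(s,T_0(s,z))$. The local inverses of $(s,y)\mapsto(s,H_{N_k}(s,y))$ converge to this inverse, which means that
$$f^{N_k-2R}_{\theta_{N_k}(s)}(z)\to T_0(s,z)\quad\text{uniformly near }(0,z_0).$$
At $(0,z_0)$ we have $T_0=\zeta$, $\partial_zT_0=1/\partial_yH\neq0$ and $\partial_sT_0=-\partial_sH/\partial_yH\neq0$.

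Choose $\ell$ with $f^\ell(\zeta)=0$. The orbit of $\zeta$ lies in $J$, so $(f^\ell)'(\zeta)\ne0$ by (F2). Take $T=f^\ell\circ T_0$, $n_k=N_k-2R+\ell$, and $B$, $D$ small.
\end{proof}

We can now exhibit two incompatible kinds of behavior near $\theta_0$. Write $D(z,r)$ for the open disk of radius $r$ about $z$.

\begin{Prop}\label{PropTwo}
There are $z_*\in\mathbb C$ and $r>0$ such that, for every $\delta>0$, both sets
\begin{align*}
\mathcal E&=\{\theta\in\mathbb R:\ \overline{D(z_*,r)}\cap K_\theta=\varnothing\},\\
\mathcal Z_\delta&=\{\theta\in\mathbb R:\ \text{some iterate of $f_\theta$ has a zero in }D(z_*,\delta)\}
\end{align*}
are open and accumulate at $\theta_0$.
\end{Prop}

\begin{proof}
The set $\mathcal E$ is open because escaping is an open condition, and $\mathcal Z_\delta$ is open by Hurwitz's theorem.

Take $T$ from Proposition~\ref{PropLimit}. Then $T(s,z_0)=cs+O(s^2)$ with $c\ne0$. Since $q$ is odd,
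$$w(T(-s,z_0))\sim-w(T(s,z_0))\quad\text{as }s\to0,$$
and these two numbers cannot both have argument close to $0$. By \eqref{EqFlower}, $T(s_1,z_0)$ lies in the interior of $K$ for some real $s_1\in B$.

We move $z_0$ twice, using that each map $T(s,\cdot)$ is open. Since $T(0,z_0)=0\in\partial K$, there is $z_1$ near $z_0$ with
$$T(0,z_1)\notin K,\qquad T(s_1,z_1)\in K.$$
Hence $T(s_2,z_1)\in J$ for some real $s_2$ between $0$ and $s_1$. By (F1), there is $z_*$ near $z_1$ with
$$T(0,z_*)\notin K,\qquad f^\ell(T(s_2,z_*))=0\ \text{ for some }\ell.$$

Choose $r$ so that $T(0,\cdot)$ maps $\overline{D(z_*,r)}\subset D$ into $\mathbb C\setminus K$. A fixed neighborhood of this compact image escapes under $f_\theta$ for all $\theta$ near $\theta_0$. So $\theta_{N_k}(0)\in\mathcal E$ for large $k$.

On the other hand, the iterates $f^{n_k+\ell}_{\theta_{N_k}(s_2)}$ converge on $D$ to $f^\ell\circ T(s_2,\cdot)$, which is non-constant and vanishes at $z_*$. By Hurwitz's theorem, $\theta_{N_k}(s_2)\in\mathcal Z_\delta$ for large $k$. Both sequences of parameters are real and tend to $\theta_0$.
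\end{proof}

\section{Finding Cremer Julia sets of high complexity}\label{sec:proof}

It remains to play the two open sets against a machine.

\begin{Prop}\label{PropFool}
Let $M$ be an oracle machine and let $k\in\mathbb N$. Every open interval $I\subset(0,1)$ contains a nonempty open set $W$ with the following property: for some $n\ge k$ and all Cremer parameters $\theta\in W$, the set $P_M(n,\theta)$ is not a $2^{-n}$-approximation of $J_\theta$.
\end{Prop}

\begin{proof}
Pick $\theta_0=p/q\in I$ in lowest terms with $q\ge3$ odd, and take $z_*$ and $r$ from Proposition~\ref{PropTwo}. Choose $n\ge k$ so that $\delta=2^{-n}$ satisfies $3\delta<r$. The number $\theta_0$ is not dyadic. So by \eqref{EqDigits} we may shrink $I$ about $\theta_0$ until $P_M(n,\theta)$ is the same set $P$ for all $\theta\in I$. There are two cases.

\smallskip\noindent
$a)$ If $d(z_*,P)\le2\delta$, let $W=I\cap\mathcal E$. For $\theta\in W$ we have $d(z_*,J_\theta)>3\delta$.

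\smallskip\noindent
$b)$ If $d(z_*,P)>2\delta$ (this includes $P=\varnothing$), let $W=I\cap\mathcal Z_\delta$. For a Cremer parameter $\theta\in W$, all preimages of $0$ lie in $J_\theta$ by (F1) and (F3). Hence $d(z_*,J_\theta)<\delta$.

\smallskip\noindent
In both cases $W$ is open and nonempty, and $d_H(P,J_\theta)\ge|d(z_*,P)-d(z_*,J_\theta)|>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Let $O_{M,k}$ be the union, over all intervals $I$, of the sets $W$ given by Proposition~\ref{PropFool}. It is open and dense. There are countably many machines, so by (F3) and Baire's theorem
$$S_t=\mathcal C\cap\bigcap_{M,k}O_{M,k}$$
is a dense $G_\delta$ set of Cremer parameters. If $\theta\in S_t$, then for every $M$ and every $k$ there is $n\ge k$ for which $P_M(n,\theta)$ is not a $2^{-n}$-approximation of $J_\theta$.
\end{proof}

\end{document}
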